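\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title[Planar surfaces in two-component link exteriors]{Essential planar surfaces with non-integral boundary slopes in two-component hyperbolic link exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eudave-Mu\~noz and Ozawa conjectured that no hyperbolic link exterior in the 3-sphere contains an essential planar surface with non-meridional, non-integral boundary slopes. This is known to be true for knots and false for links of three or more components. We show that it is false in the remaining case of two components, with surfaces that meet both boundary tori. We also show that, given a knot, a slope and a genus, a second component can be added so that the link is hyperbolic and its exterior contains essential surfaces of that genus and slope, bounded on the given knot, with every positive even number of boundary components, the annulus excepted.
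\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about Dehn surgery comes from the essential surfaces in a knot or link exterior and from the slopes of their boundaries. Every rational number is the boundary slope of an essential surface in some knot exterior, by Hatcher and Oertel \cite{HO}, but small genus forces a small denominator. Gordon and Luecke \cite{GL-87} proved that an essential planar surface in a knot exterior has meridional or integral slope. They also proved \cite{GL-04} that the only non-integral toroidal surgeries on hyperbolic knots are the half-integral ones found by Eudave-Mu\~noz \cite{E-97}. The general problem of which genera, numbers of boundary components and slopes occur together in knot exteriors has been studied by Ozawa and Rodr\'iguez-Viorato \cite{OR}.\\

\noindent For links, Eudave-Mu\~noz and Ozawa \cite{EO} conjectured that a hyperbolic link exterior in $S^3$ contains no essential planar surface with non-meridional, non-integral boundary slopes. Valdez-S\'anchez \cite{V} recently gave counterexamples with any number $n\geq 3$ of components. His surfaces are \textit{spanning}, that is, they have one boundary component on each boundary torus. With two components such a surface would be an annulus, which a hyperbolic exterior cannot contain. So a two-component counterexample has to be non-spanning, and whether non-spanning planar surfaces with such slopes can be realized is left open in \cite{V}. In this paper we answer this question and settle the two-component case of the conjecture. The results are collected in the following theorem.

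\begin{thm}\label{main}
\leavevmode
\begin{itemize}
\item[(a)] For every integer $q\geq 2$ there are infinitely many two-component hyperbolic links in $S^3$ whose exterior contains an essential four-punctured sphere with two boundary components on each boundary torus, with slopes of denominators $2$ and $q$.
\item[(b)] Let $K$ be any knot in $S^3$, $r$ any slope on $\partial N(K)$ and $g\geq 0$ any integer. There are infinitely many hyperbolic links $K\cup J$, with $J$ a knot, each having in its exterior a connected essential surface of genus $g$ with $2n$ boundary components, all of slope $r$ on $\partial N(K)$, for every $n\geq 1$ with $(g,n)\neq(0,1)$.
\end{itemize}
\end{thm}

\noindent Hence the conjecture holds for links of $n$ components only when $n=1$, whether or not the surface is required to meet every boundary torus. The links in part (a) are sublinks of the three-component links of \cite{V}, and we rely on the description given there. We do not know if both denominators can exceed $2$ for a planar surface meeting both tori. Part (b) shows that nothing restricts the slope when the surface meets only one of them. For $r\neq 0$ its list of surfaces of genus $g$ is complete: an orientable surface with boundary of slope $r$ on $\partial N(K)$ has an even number of boundary components, and a hyperbolic link exterior has no essential annulus.\\

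\noindent Part (b) also gives infinitely many essential surfaces of bounded genus in a single hyperbolic exterior. Such families are tied to essential surfaces of genus one, see Oertel \cite{O-02}. For the meridional slope, Nogueira \cite{N-21} constructed them in hyperbolic knot exteriors. We use his device of a branched surface containing a twice-punctured torus, whose weight raises the number of boundary components and keeps the genus. For a non-integral slope one cannot tie tangles into the knot to make the surfaces incompressible. We keep the knot fixed and tangle the surfaces instead, one complementary region at a time, using a theorem of Myers \cite{M}.\\

\noindent The paper is arranged in three further sections. In Section \ref{section:spheres} we obtain the four-punctured spheres of part (a). In Section \ref{section:links} we construct the links of part (b), and in Section \ref{section:branched} we find their surfaces by means of a branched surface and complete the proof of Theorem \ref{main}. All manifolds are compact and orientable, and submanifolds are in general position. A regular neighborhood of $X$ is denoted by $N(X)$ and the exterior of a link $L$ by $E(L)$. A surface is \textit{essential} if it is incompressible, boundary incompressible and not boundary parallel. We use the standard fact that in an irreducible 3-manifold bounded by tori a connected incompressible surface of negative Euler characteristic is essential.

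\section{Four-punctured spheres meeting both components}\label{section:spheres}

Let $q\geq 2$ and $m\geq 5$ be integers, and put $p=qm-1$, so that $p\geq 9$. The half-integral toroidal surgery on the Eudave-Mu\~noz knot $k(q,m,0,0)$ has a piece that is Seifert fibered over the disk with exceptional fibers of indices $q$ and $p$ \cite[Proposition 5.4]{E-02}. For such a pair of indices, the classification of Valdez-S\'anchez \cite[Sections 1 and 2]{V} provides a hyperbolic link $K_1\cup K_2\cup K_3$ in $S^3$ with the following structure.

\begin{itemize}
\item[(1)] $K_1$ is an Eudave-Mu\~noz knot. Its exterior is cut into two genus two handlebodies $H$ and $H'$ by an incompressible twice-punctured torus $T$, whose slope has denominator $2$.
\item[(2)] $H=(P\times I)\cup V_2\cup V_3$, where $P$ is a pair of pants with boundary components $\partial_1P$, $\partial_2P$, $\partial_3P$ and $\partial_1P\times I=H\cap\partial E(K_1)$. For $i=2,3$, $V_i$ is a solid torus with core $K_i$, attached along $\partial_iP\times I$.
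\item[(3)] $\partial_2P$ runs $q$ times along $V_2$ and $\partial_3P$ runs $p$ times along $V_3$.
\end{itemize}

We consider the link $L=K_1\cup K_2$ and take $V_2$ as the neighborhood of $K_2$. Let $W=(P\times I)\cup V_3$ and $Q=W\cap H'$. Then $E(L)=W\cup_Q H'$, and $Q$ consists of $P\times\partial I$ together with the annulus $\partial V_3\cap T$. So $Q$ is a four-punctured sphere properly embedded in $E(L)$. It has two boundary components on $\partial N(K_1)$, with slope of denominator $2$, and two on $\partial V_2$, with slope of denominator $q$.

\begin{lem}\label{lemma:sublink}
The link $L$ is hyperbolic.
\end{lem}
\begin{proof}
If we fill $E(K_1\cup K_2\cup K_3)$ along the slope $\partial_3P$ on $\partial V_3$, the surface $P\times\{1/2\}$ is capped off to an annulus joining essential curves on two distinct boundary tori. Hence this filling is not hyperbolic. The meridional filling of the same torus is $E(L)$.

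By Thurston's theorem, a filling with non-empty boundary that is not hyperbolic contains an essential sphere, disk, annulus or torus. Two slopes with such fillings on a cusp of a hyperbolic manifold are at distance at most $8$ \cite{G}. The two slopes above are at distance $p\geq 9$, so $E(L)$ is hyperbolic.
\end{proof}

\begin{lem}\label{lemma:Q}
The surface $Q$ is essential in $E(L)$.
\end{lem}
\begin{proof}
The surface $Q$ is obtained from $T$ by removing the essential annulus $\partial V_2\cap T$. As $T$ is incompressible, $Q$ is incompressible in $H'$.

The manifold $W$ is a genus two handlebody. The group $H_1(W)$ has a basis $x,y$, with $y$ the class of $K_3$, in which $[\partial_2P]=x$ and $[\partial_1P]=x+py$, for suitable orientations. These two classes are primitive and span a subgroup of index $p$. Suppose that $\Delta$ is a compressing disk for $Q$ in $W$. As $Q$ is $\partial W$ with two essential annuli removed, $\partial\Delta$ is essential in $\partial W$.

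If $\Delta$ does not separate $W$, intersection with $\Delta$ is a non-zero homomorphism $H_1(W)\to\mathbb{Z}$ vanishing on a subgroup of finite index, which is impossible. So $\Delta$ cuts $W$ into two solid tori. The classes $[\partial_1P]$ and $[\partial_2P]$ are independent, so the annuli $\partial_1P\times I$ and $\partial_2P\times I$ lie on different ones. Being primitive, each class generates the homology of its solid torus. Then they span $H_1(W)$, contradicting $p>1$.

Therefore $Q$ is incompressible in $E(L)$. As $\chi(Q)<0$, it is essential.
\end{proof}

\section{A collection of hyperbolic links}\label{section:links}

From now on $K$, $r$ and $g$ are as in Theorem \ref{main}(b). Let $M$ be the result of $r$-surgery on $K$ and let $K^*$ be the core of the surgery solid torus, so that $E(K)=M-\intr N(K^*)$. For a submanifold $X$ of $M$ we write $X^\circ=X\cap E(K)$. If $F$ is a closed surface in $M$ transverse to $K^*$, then $F^\circ$ has one boundary component of slope $r$ for each point of $F\cap K^*$.

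Following \cite{M}, a connected 3-manifold with non-empty boundary is \textit{excellent} if it is not a ball, is irreducible and boundary irreducible, and contains no essential annulus or torus. By Thurston's theorem, a link with excellent exterior is hyperbolic. We need two results of Myers, Theorem 1.1 and Lemma 2.1 of \cite{M}, in the following form.

\begin{thm}[Myers, \cite{M}]\label{Myers}
Let $X$ be a connected 3-manifold.
\begin{itemize}
\item[(i)] If no component of $\partial X$ is a sphere, then every knot or properly embedded arc in $X$ is homotopic, relative to its boundary, to one with excellent exterior.
\item[(ii)] Let $F$ be a properly embedded surface in $X$ with every component of negative Euler characteristic. Let $X'$ be $X$ cut along $F$, and $F'\subset\partial X'$ the union of the two copies of $F$. If every component of $X'$ is excellent, and both $F'$ and the closure of $\partial X'-F'$ are incompressible in $X'$, then $X$ is excellent.
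\end{itemize}
\end{thm}

When the components of $X'$ are excellent, the incompressibility required in (ii) follows from the condition
\begin{itemize}
\item[$(*)$] none of the pieces into which $\partial F'$ cuts $\partial X'$ is a disk.
\end{itemize}
Indeed, by an innermost curve argument $(*)$ makes every curve of $\partial F'$ essential in $\partial X'$, and $\partial X'$ is incompressible.

\begin{lem}\label{lemma:finger}
Let $X$ be a connected 3-dimensional submanifold of $M$ that meets $K^*$, such that every sphere in $\partial X$ meets $K^*$ at least twice. Let $G$ be a subsurface of $\partial X$. Then a small disk of $G-K^*$ can be pushed into $X$ and across $K^*$ so that $G$ gains exactly two points of intersection with $K^*$, and the remaining part $X'$ of $X$ has $(X')^\circ$ excellent.
\end{lem}
\begin{proof}
The manifold $X^\circ$ is connected. Its boundary is a union, along circles, of annuli in $\partial N(K^*)$ and of surfaces of non-positive Euler characteristic, so it contains no sphere. By Theorem \ref{Myers}(i) there is a properly embedded arc $\gamma$ in $X^\circ$, from the interior of $G^\circ$ to the interior of $X\cap\partial N(K^*)$, with excellent exterior.

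Let $\beta$ be a short cylinder of $N(K^*)$, in the interior of $X$, whose side contains the end disk of $N(\gamma)$. Then $N(\gamma)\cup\beta$ is a ball that meets $\partial X$ in a disk of $G$ and meets $K^*$ in one arc. We push that disk across this ball. The surface $G$ gains the two ends of the arc $\beta\cap K^*$, and $(X')^\circ$ is the exterior of $\gamma$ in $X^\circ$.
\end{proof}

We call this isotopy a \textit{finger move} of $G$ into $X$. It leaves a boundary parallel arc of $K^*$ in the region on the other side of $G$. That region is treated next, and the last region receives the knot $J$.

Let $n_0=2$ if $g=0$, and $n_0=1$ otherwise. For each integer $k\geq 4$ we construct a link in four steps.\\

\noindent\textit{Step 1.} We define nested genus $g$ handlebodies $C_{n_0}\supset\cdots\supset C_k$ in $M$, starting from $C_{n_0-1}=M$. Given $C_{j-1}$, choose in its interior a genus $g$ handlebody meeting $K^*$ in $j-1$ arcs. Perform a finger move of its boundary into its exterior in $C_{j-1}$, and let $C_j$ be the enlarged handlebody. Then $(C_{j-1}-\intr C_j)^\circ$ is excellent. The surface $F_j=(\partial C_j)^\circ$ has genus $g$, $2j$ boundary components and negative Euler characteristic.\\

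\noindent\textit{Step 2.} In a ball in $\intr C_k-K^*$ choose a solid torus $U$. Two disjoint meridians $c_1$ and $c_2$ of $U$ cut $\partial U$ into annuli $A_1$ and $A_2$. Let $Z$ be obtained by thickening $A_1$ to the outside of $U$ and attaching $g$ 1-handles to its outer face, so that $Z\cap U=A_1$. The surface $A=\partial Z-\intr A_1$ has genus $g$ and boundary $c_1\cup c_2$.

Perform a finger move of $A$ into $C_k-\intr(U\cup Z)$. Here and below we keep the names of the objects that are moved. Now $A$ meets $K^*$ twice, $Z$ meets $K^*$ in one arc, and $(C_k-\intr(U\cup Z))^\circ$ is excellent.\\

\noindent\textit{Step 3.} Perform a finger move of $A_1$ into $Z$. This changes neither $A$ nor $U\cup Z$. Now $A_1$ meets $K^*$ twice, $U$ meets $K^*$ in one arc, and $Z^\circ$ is excellent.\\

\noindent\textit{Step 4.} The core $c_0$ of $A_2$ bounds a meridian disk of $U$ disjoint from $K^*$. Push a small part of this disk, inside $U$, across the arc $K^*\cap U$, to obtain a meridian disk $D$ meeting $K^*$ twice. Let $Y$ be the ball obtained by cutting $U$ along $D$. It meets $K^*$ in three arcs, so $\partial Y^\circ$ has genus three. By Theorem \ref{Myers}(i) there is a knot $J$ in $Y^\circ$ such that $Y^\circ-\intr N(J)$ is excellent.\\

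As $J$ lies in $E(K)$, it is a knot in $S^3$ disjoint from $K$. We put $L_k=K\cup J$, and we write
\[
X_O=(M-\intr(U\cup Z))^\circ,\qquad X_Z=Z^\circ,\qquad X_Y=Y^\circ-\intr N(J).
\]

\begin{lem}\label{lemma:hyperbolic}
The manifolds $X_O$, $X_Z$ and $X_Y$ are excellent, the link $L_k$ is hyperbolic, and the surfaces $F_{n_0},\ldots,F_k$ are essential in $E(L_k)$.
\end{lem}
\begin{proof}
The manifolds $X_Z$ and $X_Y$ are excellent by construction. We apply Theorem \ref{Myers}(ii) four times. The pieces of boundary lying in $\partial N(K^*)$ or $\partial N(J)$ are annuli or tori, so to verify $(*)$ we list only the others.

The surfaces $F_j$ cut $X_O$ into the excellent manifolds of Steps 1 and 2. The pieces of boundary are copies of the $F_j$ and $(A\cup A_2)^\circ$. So $X_O$ is excellent.

The pair of pants $D^\circ$ cuts $U^\circ-\intr N(J)$ into $X_Y$. The pieces are two copies of $D^\circ$ and a twice-punctured annulus. So $U^\circ-\intr N(J)$ is excellent.

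The twice-punctured annulus $A_1^\circ$ cuts $(U\cup Z)^\circ-\intr N(J)$ into $U^\circ-\intr N(J)$ and $X_Z$. The pieces are two copies of $A_1^\circ$, the annulus $A_2$ and $A^\circ$. So $(U\cup Z)^\circ-\intr N(J)$ is excellent.

Finally, the surfaces $F_j$ and $(A\cup A_2)^\circ$, all of negative Euler characteristic, cut $E(L_k)$ into this last manifold and the excellent manifolds of Steps 1 and 2. The pieces are copies of these surfaces. So $E(L_k)$ is excellent and $L_k$ is hyperbolic. In this last decomposition the cutting surfaces are incompressible on both sides. Hence each $F_j$ is incompressible in $E(L_k)$, and therefore essential.
\end{proof}

\begin{lem}\label{lemma:infinite}
There are infinitely many distinct links among the $L_k$, $k\geq 4$.
\end{lem}
\begin{proof}
We argue as in \cite{N-21}. The exterior of $L_k$ contains at least $k-1$ disjoint essential surfaces $F_j$, no two of which are homeomorphic. By the Kneser--Haken finiteness theorem \cite{Jaco}, a given manifold is the exterior of $L_k$ for only finitely many $k$.
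\end{proof}

\section{Surfaces of prescribed slope from a branched surface}\label{section:branched}

In this section we find, in each $E(L_k)$, the surfaces of Theorem \ref{main}(b) with ten or more boundary components. We first recall what we need from Floyd and Oertel \cite{FO}.

Let $R$ be a branched surface properly embedded in a 3-manifold $X$. Its regular neighborhood $N(R)$ is fibered by intervals. The frontier of $N(R)$ consists of a horizontal part $\partial_hN(R)$, transverse to the fibers, and a vertical part $\partial_vN(R)$ along the branch locus. Integer weights on the sectors that satisfy the branch equations determine a surface \textit{carried} by $R$.

A \textit{disk of contact} is a disk in $N(R)$, transverse to the fibers, with boundary in $\partial_vN(R)$. For a \textit{half-disk of contact} the boundary is an arc in $\partial_vN(R)$ together with an arc in $\partial X$. A \textit{monogon} is a disk in the closure of $X-N(R)$ whose boundary lies in $\partial N(R)$ and meets $\partial_vN(R)$ in one fiber. The branched surface is \textit{incompressible} if
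\begin{itemize}
\item[(i)] it has no disk or half-disk of contact;
\item[(ii)] $\partial_hN(R)$ has no sphere component, and is incompressible and boundary incompressible in the closure of $X-N(R)$;
\item[(iii)] it has no monogon.
\end{itemize}

\begin{thm}[Floyd and Oertel, \cite{FO}]\label{FloydOertel}
In an irreducible and boundary irreducible 3-manifold, a surface carried with positive weights by an incompressible branched surface is incompressible and boundary incompressible.
\end{thm}

Consider the complex $\partial U\cup A\cup D$ in $M$. The curve $c_0$ cuts $A_2$ into two annuli, $A_2'$ adjacent to $c_1$ and $A_2''$ adjacent to $c_2$. We call \textit{forward} the direction on $\partial U$, transverse to the meridians, in which one meets
\[
A_1,\ c_1,\ A_2',\ c_0,\ A_2'',\ c_2
\]
in this cyclic order. Along both $c_1$ and $c_2$ we smooth $A$, which lies outside $U$, so that it merges into $\partial U$ going forward. Along $c_0$ we smooth $D$, which lies inside $U$, so that it branches off $\partial U$ going forward. Let $R$ be the intersection of the result with $E(L_k)$. It is a branched surface with branch locus $c_0\cup c_1\cup c_2$ and sectors $A^\circ$, $D^\circ$, $A_1^\circ$, $A_2'$ and $A_2''$. Its branch equations are
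\[
w_{A_2'}=w_{A_1}+w_A,\qquad w_{A_2'}=w_{A_2''}+w_D,\qquad w_{A_1}=w_{A_2''}+w_A .
\]

\begin{prop}\label{prop:incompressible}
The branched surface $R$ is incompressible in $E(L_k)$.
\end{prop}
\begin{proof}
The branch locus consists of three disjoint circles in the interior of $E(L_k)$, so there is no half-disk of contact. A disk of contact, or a component of $\partial_hN(R)$, is a union of copies of sectors glued along circles. Every sector has non-positive Euler characteristic. Hence there is no disk of contact, and no component of $\partial_hN(R)$ is a disk or a sphere.

Let $X$ be a component of the closure of $E(L_k)-N(R)$. It is homeomorphic to $X_O$, $X_Z$ or $X_Y$, so it is boundary irreducible by Lemma \ref{lemma:hyperbolic}. Apart from $\partial N(J)$, its boundary is made of components of $\partial_hN(R)$ and of disjoint annuli, each lying in $\partial_vN(R)$ or in $\partial N(K)$. None of these pieces is a disk, so the cores of the annuli are essential in $\partial X$. It follows that $\partial_hN(R)\cap X$ is incompressible in $X$.

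A curve in $\partial X$ that crosses the core of one of these annuli exactly once is non-separating in $\partial X$, and so it bounds no disk in $X$. This excludes monogons. It also excludes boundary compressing disks whose arc in $\partial N(K)$ joins the two sides of an annulus. Suppose instead that this arc has both ends on one side of its annulus. Then we push it out of the annulus and obtain a disk with boundary in $\partial_hN(R)$. By incompressibility this boundary bounds a disk in $\partial_hN(R)$, so the arc of the original disk in $\partial_hN(R)$ was inessential. Hence $\partial_hN(R)$ is boundary incompressible.
\end{proof}

For $j\geq 2$ let $S_j$ be the surface carried by $R$ with the weights
\[
w_A=1,\qquad w_D=2,\qquad w_{A_1}=j,\qquad w_{A_2'}=j+1,\qquad w_{A_2''}=j-1 .
\]

\begin{prop}\label{prop:surfaces}
The surface $S_j$ is connected and essential in $E(L_k)$. It has genus $g$ and $2(j+3)$ boundary components, all of slope $r$ on $\partial N(K)$.
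\end{prop}
\begin{proof}
Each of $A$, $D$ and $A_1$ meets $K^*$ twice, and $A_2$ is disjoint from $K^*$. So $S_j$ has $2(1+2+j)$ boundary components, all of slope $r$. Let $\widehat S_j$ be the closed surface in $M$ obtained by capping them off with meridian disks of $N(K^*)$.

Write a thin neighborhood of $\partial U$ as $S^1\times\Omega$, where $S^1$ is the meridional direction of $U$ and $\Omega$ is an annulus. The \textit{inner} boundary circle of $\Omega$ is the one on the side of $U$. Outside this neighborhood, $\widehat S_j$ consists of one copy of $A$ and two copies of $D$. Inside it, $\widehat S_j$ is $S^1\times\sigma$, where $\sigma$ is a 1-manifold in $\Omega$ with two ends on each boundary circle.

The forward direction orients $\sigma$. By the choice of smoothing, the two outer ends are initial points and the two inner ends are terminal points. So the two arcs of $\sigma$ run from the outer circle to the inner one. A closed component of $\sigma$ would always move forward, hence would be essential in $\Omega$ and would meet these arcs. So there is none. Therefore $\widehat S_j$ is $A$ with an annulus and a disk attached to each of its two boundary components. That is, it is a connected surface of genus $g$.

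All the weights are positive. By Lemma \ref{lemma:hyperbolic}, Proposition \ref{prop:incompressible} and Theorem \ref{FloydOertel}, the surface $S_j$ is incompressible. As $\chi(S_j)<0$, it is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), fix $q\geq 2$. Lemmas \ref{lemma:sublink} and \ref{lemma:Q} give, for every $m\geq 5$, a link $L$ and a surface $Q$ as in the statement. The curves of $\partial Q$ span a subgroup of index $qm-1$ in the first homology of one of the two sides of $Q$. A hyperbolic link exterior contains only finitely many essential surfaces of a given Euler characteristic, up to isotopy \cite{JO}. So each link occurs for only finitely many $m$, and there are infinitely many links.

For (b), consider $L_k$ with $k\geq 4$. It is hyperbolic by Lemma \ref{lemma:hyperbolic}. The required surface with $2n$ boundary components is $F_n$ for $n_0\leq n\leq 4$, by the same lemma, and $S_{n-3}$ for $n\geq 5$, by Proposition \ref{prop:surfaces}. By Lemma \ref{lemma:infinite} there are infinitely many such links.
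\end{proof}

\begin{thebibliography}{99}

\bibitem{E-97} M. Eudave-Mu\~noz, \textit{Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1 (1997), 35--61.

\bibitem{E-02} M. Eudave-Mu\~noz, \textit{On hyperbolic knots with Seifert fibered Dehn surgeries}, Topology Appl. 121 (2002), 119--141.

\bibitem{EO} M. Eudave-Mu\~noz, M. Ozawa, \textit{Characterization of 3-punctured spheres in non-hyperbolic link exteriors}, Topology Appl. 264 (2019).

\bibitem{FO} W. Floyd, U. Oertel, \textit{Incompressible surfaces via branched surfaces}, Topology 23 (1984), 117--125.

\bibitem{G} C. McA. Gordon, \textit{Small surfaces and Dehn filling}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. 2 (1999), 177--199.

\bibitem{GL-87} C. McA. Gordon, J. Luecke, \textit{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 97--101.

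\bibitem{GL-04} C. McA. Gordon, J. Luecke, \textit{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. 12 (2004), 417--485.

\bibitem{HO} A. Hatcher, U. Oertel, \textit{Boundary slopes for Montesinos knots}, Topology 28 (1989), 453--480.

\bibitem{Jaco} W. Jaco, \textit{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{JO} W. Jaco, U. Oertel, \textit{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology 23 (1984), 195--209.

\bibitem{M} R. Myers, \textit{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{N-21} J. M. Nogueira, \textit{Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors}, arXiv:2109.09644.

\bibitem{O-02} U. Oertel, \textit{On the existence of infinitely many essential surfaces of bounded genus}, Pacific J. Math. 202 (2002), 449--458.

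\bibitem{OR} M. Ozawa, J. Rodr\'iguez-Viorato, \textit{The realization problem of essential surfaces in knot exteriors}, arXiv:2602.17139.

\bibitem{V} L. G. Valdez-S\'anchez, \textit{Incompressible planar surfaces in hyperbolic link exteriors in the 3-sphere}, arXiv:2606.04201.

\end{thebibliography}

\end{document}
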